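\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\eps{\varepsilon}
\def\ovl{\overleftarrow}
\def\BD{{\varphi_{\mathcal C}}}
\def\Br{{\varphi_{\mathcal R}}}
\DeclareMathOperator{\lhe}{lhe}
\DeclareMathOperator{\rhe}{rhe}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Accessible points of standard embeddings]{Accessible points of standard embeddings of tent inverse limit spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37B10, 37B45, 37E05, 54H20}
\keywords{tent map, inverse limit space, planar embeddings, prime ends}

\begin{abstract}
We give a short proof of the characterization, due to Anu\v{s}i\'c and \v{C}in\v{c}, of the accessible points and prime ends of the two standard embeddings of tent inverse limit spaces. One argument, based on circular order and plane separation, covers both embeddings and all slopes. We also give a brief proof of their theorem that the shift homeomorphism does not extend to the plane for the non-standard embeddings in their family.
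\end{abstract}

\maketitle

\section{Introduction}

A chainable continuum can always be placed in the plane \cite{Bing}, often in many inequivalent ways. The basic invariants of such an embedding are its accessible points and its prime ends. For inverse limits of tent maps, Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite{ABC} constructed an uncountable family of embeddings. It contains the two \emph{standard embeddings} of Brucks \& Diamond \cite{BrDi} and of Bruin \cite{Br}, which realize the continuum as an attractor of a planar homeomorphism in the manner of Barge and Martin \cite{BM}. Anu\v{s}i\'c and \v{C}in\v{c} determined all accessible points and prime ends of the standard embeddings in \cite[Sections 12 and 13]{AC}. The purpose of this paper is to prove that characterization more simply.

Two approaches are known. The proof in \cite{AC} is symbolic. It computes the extrema of all cylinders, using Sturmian combinatorics and the admissibility conditions of \cite{BdCH1}, and then examines endpoints and other folding points separately. Boyland, de Carvalho and Hall \cite{BdCH2} treated the orientation preserving embedding earlier, for a wider class of unimodal maps. They build coordinates on the complement of the attractor from an explicit unwrapping, and then construct chains of crosscuts case by case.

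We borrow from \cite{BdCH2} the idea that the prime ends are parametrized by the inverse limit of a circle map, the \emph{outside map} of \cite{dCH}. In the orientation preserving case, the relation of this map to kneading sequences (our Lemma~\ref{lem:height}) is known from \cite{Ha,dCH,BdCH2}, and its relation to extreme points of fibres (our Lemma~\ref{lem:fibres}) from \cite[Section 4]{BdCH3}. The map is also applied to accessible points and endpoints in \cite{ABC2}, and the dynamics of circle maps with a plateau is classical, see e.g.\ \cite{Ve}. We prove what we need of these facts. The simplification lies mainly in the proof of Theorem~\ref{thm:main}. It uses no coordinates on the complement, no analysis of folding points and no case distinction by kneading sequence, and the two embeddings differ in it only by a sign. From the literature on these embeddings we take only their construction and, as in \cite{AC}, the fact that the shift extends to the plane in the standard cases.

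Fix $s\in(\sqrt2,2]$ and let $T(u)=\min\{su,s(1-u)\}$. Put $c=\frac12$, $b=T(c)$, $a=T(b)$ and $I=[a,b]$. The \emph{core} is the continuum
$$X'=\{x=(x_0,x_1,\ldots): x_k\in I,\ T(x_{k+1})=x_k\},$$
with projections $\pi_k(x)=x_k$ and \emph{shift} $\sigma(x)=(T(x_0),x_0,x_1,\ldots)$. It is chainable and indecomposable, so it has no cut points. The \emph{composant} of a point is the union of the proper subcontinua containing it, and is dense. We use the classical fact that $T|_I$ is \emph{exact}: for each $\delta>0$ some iterate of $T$ maps every subinterval of length at least $\delta$ onto $I$ (see \cite{BB}). Consequently
\begin{equation}\label{eq:small}
|\pi_k(C)|\to0\quad\text{for every proper subcontinuum } C\subset X'.
\end{equation}

A \emph{line} (\emph{ray}) is a continuous injective image of $\R$ (of $[0,\infty)$). A point is an \emph{endpoint} of $X'$ if the subcontinua containing it are nested. We write $\mathcal R$ for the arc-component of $\rho=(r,r,\ldots)$, where $r=s/(s+1)$. For $s=2$ we write $\mathcal C$ for the arc-component of $\bar0=(0,0,\ldots)$. A point $x$ of a planar continuum $K$ is \emph{accessible} if some arc meets $K$ exactly in $x$, and a set is \emph{fully accessible} if all its points are.

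Sections~\ref{sec:symb}--\ref{sec:pe} set up kneading sequences, the embeddings and prime ends. Section~\ref{sec:ext} reproves the non-extendability theorem of \cite{AC} and is not used afterwards. In Section~\ref{sec:main} we find the principal set of every prime end of a standard embedding, and in Section~\ref{sec:arc} we sort the accessible points into arc-components. The characterization from \cite{AC} is then read off: Theorem~\ref{thm:Br} for Bruin's embedding, and Theorems~\ref{thm:irr} and~\ref{thm:rat} for the Brucks--Diamond embedding.

\section{Preliminaries on symbolic dynamics}\label{sec:symb}

A point of $I$ has \emph{symbol} $0$ if it is less than $c$ and symbol $1$ if it is greater; $c$ may be given either symbol. An \emph{itinerary} of $u$ lists the symbols of $u,T(u),\ldots$. A word is even or odd according to its number of ones. In the \emph{parity-lexicographical order} we have $0\ldots\prec1\ldots$, and prefixing an even (odd) word preserves (reverses) inequalities. As $T$ is expanding, $u<u'$ implies that each itinerary of $u$ strictly precedes each itinerary of $u'$. The \emph{kneading sequence} $\nu=c_1c_2\ldots$ is the itinerary of $b$. If $c$ has period $n$, we take for $\nu$ the smaller of the two $n$-periodic choices. We write $\ovl\nu=\ldots c_2c_1$.

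For $q\in(0,\frac12)$ and $i\in\Z$, put $d_i=1$ if $\operatorname{dist}(iq,\Z)<q$ and $d_i=0$ otherwise. If $q=m/n$ in lowest terms, let $w_q=d_0\ldots d_{n-2}$. This word contains $2m-1$ ones, its reverse is $\hat w_q=d_2\ldots d_n$, and $d_0\ldots d_n=w_q01=10\hat w_q$.

\begin{definition}[Hall \cite{Ha}]
The sequence $\nu$ has irrational \emph{height} $q$ if $\nu=d_0d_1d_2\ldots$. It has rational height $q$ if
$$\lhe(q):=(w_q1)^\infty\preceq\nu\preceq10(\hat w_q1)^\infty=:\rhe(q).$$
\end{definition}

A sequence has at most one height, see \cite[Lemma 9]{BdCH1}. Each non-integer $j/q$ contributes ones at the places $\lfloor j/q\rfloor$ and $\lfloor j/q\rfloor+1$, so our words agree with the words $10^{\kappa_1(q)}110^{\kappa_2(q)}11\ldots$ of \cite{AC}.

\section{Construction of the planar embeddings}\label{sec:emb}

We recall the construction from \cite{ABC}. A \emph{backward itinerary} of $x\in X'$ is a sequence $\ovl e=\ldots e_2e_1$, where $e_k$ is a symbol of $x_k$. With the conventions of \cite{ABC}, a point has either one backward itinerary, or two which differ at a single place $k$ with $x_k=c$. The points with a given backward itinerary form a \emph{basic arc}. Two sequences have the same \emph{tail} if they agree from some index on. Points with the same tail lie in one arc-component, because a power of $\sigma^{-1}$ takes them into one basic arc.

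Fix $L=\ldots l_2l_1$. A point $x$ with backward itinerary $\ovl e$ is drawn at $(x_0,\psi_L(\ovl e))$, where
$$\psi_L(\ovl e)=\sum_{i\geq1}(-1)^{l_1+\dots+l_i+e_1+\dots+e_i}\,3^{-i}.$$
This gives a union $Y$ of horizontal segments. When a point is drawn twice, its two copies are joined by a semi-circle, on the right if $e_{k-1}\ldots e_1$ is even and on the left otherwise. Let $Z$ be the union of $Y$ and the semi-circles. By \cite[Proposition 3 and Section 4]{ABC}, the semi-circles are pairwise disjoint and meet $Y$ only in their ends. Moreover, there is a proper continuous surjection $\Phi\colon\R^2\to\R^2$ which collapses each of them to a point and identifies nothing else. This yields the embedding $\varphi_L$ of $X'$ onto $K=\Phi(Z)$. We identify $X'$ with $K$, and we identify sets that miss the semi-circles with their $\Phi$-images.

The drawing has the following property.
\begin{itemize}
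\item[$(*)$] The horizontal strip spanned by a right (left) semi-circle contains no point of $Y$ to the right (left) of its diameter.
\end{itemize}
Indeed, all points drawn in the strip share the symbols $e_{k-1}\ldots e_1$. For them $x_0$ is one and the same affine function of $x_{k-1}$, and at the joined point $x_{k-1}=b$ is maximal.

Call $u\in I$ \emph{generic} if $u\neq T^k(c)$ for all $k\geq1$. Preimages of generic points are generic. The points of a generic \emph{fibre} $\pi_0^{-1}(u)$ are drawn only once, and by exactness there are at least two of them. The vertical line through such a fibre may hit semi-circles, so we bend it.

\begin{lemma}\label{lem:lines}
For generic $u$ there is a bounded continuous function $f$ such that the curve $\ell_u=\{(f(\eta),\eta):\eta\in\R\}$ has the following property. A point $z\in Z$ lies to the left of, on, or to the right of $\ell_u$ according as $p(z):=\pi_0(\Phi(z))$ is less than, equal to, or greater than $u$. For finitely many values of $u$ these curves can be chosen disjoint.
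\end{lemma}

\begin{proof}
Let $z,z'\in Z$ have the same ordinate and let $p(z)<p(z')$. We claim that $z$ is to the left of $z'$. This is clear unless $z$ is on a right semi-circle or $z'$ is on a left one. By symmetry, let $z$ be on a right semi-circle $\Sigma$. By $(*)$, $z'$ is on a semi-circle $\Sigma'$ with one end above and one end below the strip of $\Sigma$. By $(*)$ again, $\Sigma'$ is a right semi-circle. It crosses the strip to the right of the ends of $\Sigma$ and misses $\Sigma$, which proves the claim.

Enclose $Z$ between two vertical lines. Add the left one to $\{p\leq u\}$ and the right one to $\{p\geq u\}$, obtaining closed sets $Z^-$ and $Z^+$. At ordinate $\eta$, let $\alpha(\eta)$ be the largest abscissa in $Z^-$ and $\beta(\eta)$ the smallest in $Z^+$. Then $\alpha$ is upper semicontinuous, $\beta$ is lower semicontinuous, and $\alpha\leq\beta$, with equality exactly at the ordinates of the fibre. For semicontinuous functions $\alpha\leq\beta$ of this kind on a metric space, Michael's insertion theorem \cite{Mi,GS} gives a continuous $f$ with $\alpha\leq f\leq\beta$, both inequalities being strict wherever $\alpha<\beta$. This is the required function. For several values of $u$, work from left to right and add the previous curve to $Z^-$.
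\end{proof}

The standard embeddings are $\BD$, with $L=0^\infty1$, and $\Br$, with $L=1^\infty$. For both, $\sigma$ extends to a homeomorphism $h$ of the plane \cite{BM,BrDi,Br}. Put $\eps=1$ for $\BD$ and $\eps=-1$ for $\Br$. We reflect the second drawing, so that in both cases the ordinate is $\eta=\eps\psi_L$. If $T(x_0)$ is generic, the formula for $\psi_L$ gives
\begin{equation}\label{eq:eta}
\eps\,\eta(\sigma(x))=
\begin{cases}
(\eta(x)-1)/3<0, & x_0<c,\\
(1-\eta(x))/3>0, & x_0>c.
\end{cases}
\end{equation}

\section{Basic notions from prime end theory}\label{sec:pe}

Since $K$ is chainable, $U=(\R^2\cup\{\infty\})\setminus K$ is an open disc. A Riemann map identifies its circle of prime ends $\PP$ with the unit circle. The \emph{principal set} $\Pi(P)$ of a prime end $P$ is the radial cluster set of this map at $P$, and the \emph{impression} is the full cluster set. The prime end is of the \emph{first kind} if its impression is a point, and of the \emph{second kind} if $\Pi(P)$ is a point but the impression is not. It is a \emph{simple dense canal} if $\Pi(P)=K$. We use three standard facts, see \cite{Ma,Ne,Po}.

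\begin{itemize}
\item[(P1)] An arc accessing $x$ converges to a prime end with principal set $\{x\}$. Every prime end with a degenerate principal set arises in this way, and these prime ends are dense in $\PP$. A point accessed through two different prime ends is a cut point. So in our case each accessible $x$ has exactly one prime end $P_x$.
\item[(P2)] A \emph{crosscut}, that is, an arc meeting $K$ exactly in its two ends, splits $U$ into two domains and $\PP$ into two corresponding open arcs. Given any $o\in U$, we have $x\in\Pi(P)$ if and only if every neighbourhood of $x$ contains a crosscut separating $P$ from $o$.
\item[(P3)] If a relatively closed subset of $U$ separates two points in $U$, then so does one of its components.
\end{itemize}

\section{Extendability of the shift homeomorphism}\label{sec:ext}

The following is \cite[Theorem 10.1]{AC}. To prove it, it suffices to follow one orbit converging to $\rho$.

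\begin{theorem}
If $\sigma\colon\varphi_L(X')\to\varphi_L(X')$ extends to a homeomorphism of the plane, then $L$ has tail $0^\infty$ or $1^\infty$.
\end{theorem}

\begin{proof}
Let $h$ be an extension. Let $A$ be the basic arc of $1^\infty$ without its ends. It is a horizontal segment through $\rho$ that misses the semi-circles, and $h^{-1}(A)\subset A$. Since $a<1-r<c$, there is a point $x$ with $x_0=r$ and backward itinerary $1^\infty0$. The points $\sigma^{k-1}(x)$ converge to $\rho$. They lie above or below $A$ according to the sign $\omega_k=(-1)^{l_1+\dots+l_k+k-1}$.

In the drawing, take discs $D,D'$ centred at $\rho$ such that $A$ cuts each in half and $\Phi^{-1}h\Phi(D')\subset D$. If $H$ is a half of $D'\setminus A$, then $\Phi^{-1}h\Phi(H)$ misses $A$. It is connected, because $\Phi$ is proper and has connected point preimages. So it lies in one half of $D\setminus A$. Hence for large $k$ the sign $\omega_{k+1}$ is a fixed function of $\omega_k$, and $(\omega_k)$ is eventually constant or eventually alternating. As $\omega_{k+1}=(-1)^{l_{k+1}+1}\omega_k$, the sequence $(l_k)$ is eventually constant.
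\end{proof}

\section{Prime ends of the standard embeddings}\label{sec:main}

From now on the embedding is standard. Represent the circle $S=\R/2\Z$ by $[-1,1]$, and fold it onto $I$ by $\tau(t)=b-(b-a)|t|$. Then $\tau(0)=b$, $\tau(\pm1/s)=c$, $\tau(\pm1)=a$ and
\begin{equation}\label{eq:tau}
T(\tau(t))=\tau\bigl(\pm(1+st)\bmod 2\bigr),\qquad -1\leq t\leq1.
\end{equation}
The \emph{outside map} $B\colon S\to S$ is
$$B(t)=\eps\min\{1+st,\,3-s\}\bmod 2,\qquad -1\leq t\leq 1.$$
It is continuous and monotone of degree $\eps$. It sends the plateau $\gamma=[g,1]$, where $g=2/s-1$, to the point $v=\eps(1-s)$, and has slope $\eps s$ elsewhere. We have $T\circ\tau=\tau\circ B$ outside $\gamma^\circ=(g,1)$. Note that $B$ maps $-1/s\mapsto0\mapsto1\mapsto v$. For $t\in\gamma$ put $t^*=2/s-t\in\gamma$, so that $\tau(t^*)=1-\tau(t)$.

Let $\hat S$ be the space of \emph{threads} $y=(y_0,y_1,\ldots)$ with $B(y_{k+1})=y_k$, and let $\hat B$ be its shift. Since $B$ is a uniform limit of homeomorphisms, $\hat S$ is a circle \cite{Brown}. The projections $y\mapsto y_k$ are monotone, and we orient $\hat S$ by $y\mapsto y_0$. Put
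$$F=\{y\in\hat S: y_k\in\gamma^\circ\text{ for infinitely many }k\}.$$
All coordinates of a thread in $F$ belong to the forward orbit of $v$. So $F$ is empty unless $v$ lies on a cycle that meets $\gamma^\circ$, in which case $F$ consists of the threads in that cycle. For $y\notin F$, let $\lambda(y)$ be the point of $X'$ whose $k$th coordinate is $\tau(y_k)$ for all large $k$. Then $\lambda\circ\hat B=\sigma\circ\lambda$.

Call $t\in(-1,1)$ generic if $\tau(t)$ is. For such $t$, let $\ext(t)$ be the highest point of the fibre over $\tau(t)$ if $t>0$, and the lowest if $t<0$.

\begin{lemma}\label{lem:fibres}
\begin{itemize}
\item[(a)] For generic $t$ there is exactly one thread $y$ with $y_0=t$. It satisfies $y_k\notin\gamma$ for $k\geq1$, and $\lambda(y)=\ext(t)$.
\item[(b)] The pairs of vertically adjacent points in the fibre over a generic $u$ are exactly the pairs $\sigma^k(\ext(t))$, $\sigma^k(\ext(t^*))$ with $k\geq1$, $t\in\gamma^\circ$ and $T^k(\tau(t))=u$.
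\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\tau(v)=T(a)$ is not generic, $t$ has a unique preimage $t'$, which is generic and lies in $(-1,g)$. By induction it suffices to show that $\ext(t)=\sigma(\ext(t'))$. The point $\ext(t)$ maximizes or minimizes $\eps\eta$ on its fibre according to the sign of $\eps t\equiv1+st'$. We apply \eqref{eq:eta}.

If $-1<t'<-1/s$, then $\eps t<0$. The minimum comes from the lowest point over the left preimage of $\tau(t)$, which is $\tau(t')$.

If $-1/s<t'<0$, then $\eps t>0$. The maximum comes from the lowest point over the right preimage, which is $\tau(t')$.

If $0<t'<g$, then $\eps t<1-s<0$. So $\tau(t)<T(a)$, and the only preimage of $\tau(t)$ in $I$ is the right one, $\tau(t')$. The minimum comes from the highest point over it.

(b) Let two points of the fibre first differ in coordinate $k$. The points of the fibre with the same $x_{k-1}$ form an interval in the vertical order, and $\sigma^{1-k}$ maps it monotonically onto the fibre over $x_{k-1}$. So we may take $k=1$. The two first coordinates are then $\tau(t)$ and $\tau(t^*)$ with $t\in\gamma^\circ$. By \eqref{eq:eta}, the images of these two fibres lie on opposite sides of $\eta=0$, and their innermost points are the images of the highest points.
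\end{proof}

\begin{theorem}\label{thm:main}
There is a homeomorphism $P\colon\hat S\to\PP$, conjugating $\hat B$ to the map induced by $h$, such that
$$\Pi(P(y))=\{\lambda(y)\}\ \text{ if }y\notin F,\qquad \Pi(P(y))=K\ \text{ if }y\in F.$$
Thus $\lambda$ is a bijection from $\hat S\setminus F$ onto the set of accessible points, and $F$ parametrizes the simple dense canals.
\end{theorem}

\begin{proof}
Let $G$ be the set of threads having a generic coordinate. It is dense and $\hat B$-invariant.

\emph{Step 1: circular order.} The upper and lower ends of $\ell_u$ access the highest and lowest points over $u$. For finitely many generic $t$, Lemma~\ref{lem:lines} thus gives arcs from $\infty$ to the points $\ext(t)$ that are disjoint except at $\infty$. They leave $\infty$ in the circular order of the parameters $t\in S$: the upper ones from right to left, then the lower ones from left to right. So, with $\PP$ suitably oriented, $t\mapsto P_{\ext(t)}$ is injective and preserves circular order.

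Given finitely many threads of $G$, some $\hat B^{-2k}$ makes all their zeroth coordinates generic, and both $\hat B^{2k}$ and $h^{2k}$ preserve circular order. By Lemma~\ref{lem:fibres}(a), $P(y):=P_{\lambda(y)}$ is therefore a well defined, order preserving injection $G\to\PP$ with $P\circ\hat B=h\circ P$.

For generic $u$, the set $K$ cuts the simple closed curve $\ell_u\cup\{\infty\}$ into crosscuts. One of them, $Q_\infty$, passes through $\infty$ and joins the two extreme points of the fibre. The others join the pairs in Lemma~\ref{lem:fibres}(b), and we denote them by $Q(k,t)$. The ends of all these crosscuts belong to $P(G)$.

\emph{Step 2: density.} By (P1), it suffices to show that for accessible $x\neq x'$ both arcs between $P_x$ and $P_{x'}$ meet $P(G)$. Applying a power of $h^{-1}$, we may assume $x_0\neq x_0'$. Take a generic $u$ strictly between these values. Short arcs accessing $x$ and $x'$ lie on opposite sides of $\ell_u$. By (P3), one of the crosscuts above separates them in $U$. It has one end in each of the two arcs, as required.

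So $P$ is an order preserving bijection between dense subsets of two circles. It extends to a homeomorphism, which is still a conjugacy. From now on we identify $\hat S$ with $\PP$.

The threads whose $k$th coordinate lies strictly between $t$ and $t^*$ in $\gamma$ form one of the two arcs determined by $Q(k,t)$. By Lemma~\ref{lem:fibres}(a), the ends of $Q_\infty$ are in the other arc. Hence
\begin{equation}\label{eq:shadow}
Q(k,t)\text{ separates }y\text{ from }\infty\iff y_k\in\gamma\text{ is strictly between }t\text{ and }t^*.
\end{equation}

\emph{Step 3: $y\notin F$.} We show that $\pi_0(\Pi(y))=\{\tau(y_0)\}$ if $y_k\notin\gamma^\circ$ for all $k\geq1$. For any $y\notin F$, applying this to $\hat B^{-k}(y)$ for all large $k$ then gives $\Pi(y)=\{\lambda(y)\}$.

Suppose that $x\in\Pi(y)$ and, say, $\tau(y_0)<u<x_0$ with $u$ generic. Take $o\in U$ far to the left of $K\cup\ell_u$. By (P2), some crosscut $R$ to the right of $\ell_u$ separates $y$ from $o$. By (P3), some crosscut $Q\subset\ell_u\cup\{\infty\}$ separates $R$ from $o$, and hence separates $y$ from $o$. It is not $Q_\infty$, since by Step 1 the arc on the side of $Q_\infty$ containing $o$ is $\{y':\tau(y_0')<u\}$. So $Q$ is some $Q(k,t)$, and it separates $y$ from $\infty$. By \eqref{eq:shadow}, $y_k\in\gamma^\circ$, a contradiction.

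\emph{Step 4: $y\in F$.} There is $\zeta\in\gamma^\circ$ with $y_k=\zeta$ for infinitely many $k$. Fix a generic $u$. By exactness, for every large such $k$ there is $t\in(g,\min\{\zeta,\zeta^*\})$ with $T^k(\tau(t))=u$. By \eqref{eq:shadow}, the crosscut $Q(k,t)\subset\ell_u$ separates $y$ from $\infty$. The ordinates of its ends differ by at most $3^{1-k}$, so its diameter tends to $0$. By (P2), $\Pi(y)$ meets the fibre over $u$. Thus $\pi_0(\Pi(y))=I$. As $F$ is invariant, $\pi_k(\Pi(y))=I$ for all $k$, and so $\Pi(y)=K$.
\end{proof}

In particular there are no prime ends of the fourth kind, and every prime end with a non-degenerate principal set is a simple dense canal. The next lemma will distinguish the first kind from the second.

\begin{lemma}\label{lem:imp}
Let $\lambda$ be continuous on a non-degenerate arc $W\subset\hat S\setminus F$. Then the interior points of $W$ are of the first kind. If every neighbourhood of a thread $y$ contains $\hat B^j(W)$ for arbitrarily large $j$, then $y$ has impression $K$.
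\end{lemma}

\begin{proof}
The Riemann map minus its polar part is bounded, so it is the Poisson integral of its radial limits. These are continuous on $W$, so the map extends continuously to the interior of $W$. For the second claim, the impression of $y$ contains every limit of points $\lambda(y')$ with $y'\to y$. By exactness, the arcs $\lambda(\hat B^j(W))=\sigma^j(\lambda(W))$ converge to $K$ in the Hausdorff metric.
\end{proof}

\section{Arc-components}\label{sec:arc}

It remains to describe the image of $\lambda$. This depends on whether $v$ is periodic.

\begin{proposition}\label{prop:per}
Let $v$ lie on a cycle $O$ of period $n$. Let $\zeta$ be the unique point of $O\cap\gamma$, and let $\Delta$ be the set of the $n$ threads in $O$. There are $n$ periodic threads $z$ avoiding $\gamma^\circ$ such that the arc-components of the points $\lambda(z)$ are distinct, dense, and as follows.
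\begin{itemize}
\item[(a)] If $\zeta\in\gamma^\circ$ or $\eps=-1$, they are lines, and their union is $\lambda(\hat S\setminus\Delta)$.
\item[(b)] If $\eps=1$ and $\zeta=1$, they are rays starting at endpoints of $X'$, and their union is $\lambda(\hat S)$.
\item[(c)] If $\eps=1$ and $\zeta=g$, they are lines, and $\lambda(\hat S)$ consists of one closed half-line in each.
\end{itemize}
In (b) and (c) the rays and half-lines start at the points of $\lambda(\Delta)$. In all cases the prime ends in $\Delta$ have impression $K$, and all others are of the first kind.
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ be a component of $S\setminus O$. Then $B^{2n}$ is a non-decreasing self-map of $[\alpha,\beta]$ fixing both ends. The orbit of an interior fixed point misses $\gamma$, so the graph crosses the diagonal upwards there, with slope $s^{2n}$.

In case (a), $B^{2n}$ is constant near both ends. (If $\eps=-1$, then $v=s-1\in(g,1]$ is fixed, and $B^2$ is constant near $v$ even when $v=1$.) So there is exactly one interior fixed point, and all backward orbits in $(\alpha,\beta)$ converge to it. In case (b), $B^{2n}$ has slope $s^{2n}$ near $\alpha$ and is constant near $\beta$. So there is no interior fixed point, and backward orbits converge to $\alpha$. In case (c) they converge to $\beta$, by symmetry.

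This gives $n$ periodic threads $z$. Let $D$ be $\R$, $[0,\infty)$ or $(-\infty,0]$ in cases (a), (b), (c) respectively. For $\delta\in D$ let $z^\delta$ be the thread with $z^\delta_k=z_k+\delta(\eps s)^{-k}$ for large $k$. We have shown that $\hat S$ is the union of $\Delta$ and the $n$ sets $W_z=\{z^\delta:\delta\in D\}$. Each $W_z$ is an interval in $\hat S$, and $\lambda$ is continuous on $W_z\setminus\Delta$. Since $\hat B^{2n}$ multiplies $\delta$ by $s^{2n}$, each point of $\Delta$ attracts a subarc of some $W_z\setminus\Delta$. Lemma~\ref{lem:imp} gives the claim on prime ends.

Let $x=\lambda(z)$ and $V=\{x'\in X':|x'_k-x_k|\to0\}$. In cases (a) and (c), the thread $z$ avoids $1$ and hence $0$, so $\tau$ is a local homeomorphism at each $z_k$. By \eqref{eq:tau}, $V$ is then the line of points $x^\delta$, $\delta\in\R$, given by
$$x^\delta_k=\tau\bigl(z_k+\delta(\eps s)^{-k}\bigr)\quad\text{for large }k.$$
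In case (b), $x_k=a$ along an arithmetic progression of indices $k$. For these $k$, the map $\tau$ sends a right half-neighbourhood of $z_k$ onto a neighbourhood of $a$ in $I$. So $V$ is the ray of points $x^\delta$, $\delta\geq0$. Also $x$ is an endpoint, since subintervals of $I$ containing $a$ are nested.

In all cases $\lambda(z^\delta)=x^\delta$ for $\delta\in D$. By \eqref{eq:small}, $V$ contains the composant of $x$. Being arcwise connected, $V$ is both the composant and the arc-component of $x$, and so it is dense. Distinct periodic points have disjoint sets $V$, which completes the proof.
\end{proof}

For $\eps=1$, let $\tilde B\colon\R\to\R$ be the lift of $B$ which equals $\min\{1+st,3-s\}$ on $[-1,1]$. Let $q=\lim\tilde B^k(t)/2k$ be its rotation number. \emph{If $q=m/n$, then $v$ is periodic.} Otherwise every cycle would miss $\gamma$, and the periodic function $\tilde B^n(t)-t-2m$ would have zeros and cross upwards at all of them.

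Now let $q$ be irrational, so that $F=\emptyset$. Let $\theta\colon S\to\R/\Z$ be the monotone Poincar\'e semi-conjugacy, with $\theta\circ B=\theta+q$ and $\theta(0)=0$. Then $\theta(\gamma)=\{q\}$. A level set of $\theta$ whose iterates all miss $\gamma$ is a point, as otherwise it would be expanded forever. In particular $\theta^{-1}(2q)=\{v\}$, and so $\theta^{-1}(q)=\gamma$. Hence the level sets of the monotone map $\hat\theta(y)=\theta(y_0)$ are uncountably many points and the arcs
$$\Gamma_j=\hat B^j(\{y:y_0\in\gamma\}),\qquad j\in\Z.$$
Let $N$ consist of those points and of the initial points of the arcs $\Gamma_j$.

\begin{proposition}\label{prop:irr}
Let $\eps=1$ and let $q$ be irrational. Then $\lambda(N)$ is the set of endpoints of $X'$. For $y\in N$, the arc-component of $\lambda(y)$ is a ray starting at $\lambda(y)$. Its accessible part is the compact arc $\lambda(\Gamma_j)$ if $y\in\Gamma_j$, and is $\{\lambda(y)\}$ otherwise. The prime ends interior to the arcs $\Gamma_j$ are of the first kind. The others form a Cantor set and have impression $K$.
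\end{proposition}

\begin{proof}
Threads in $\Gamma_0$ have $y_k\notin\gamma$ for $k\geq1$, so $\lambda$ is continuous on $\Gamma_0$ and hence on each $\Gamma_j$. The angles $jq$, $j>0$, are dense, so the claims on prime ends follow from Lemma~\ref{lem:imp}.

Let $\Lambda\subset S$ be the compact set of points whose forward orbit misses $\gamma^\circ$. It contains $0$. Points slightly to the left of $0$, $1$ or $\pm1/s$ reach $\gamma^\circ$ in at most two steps. So for $t\in\Lambda$ and uniformly small $\delta>0$, the interval $(t,t+\delta)$ contains none of these four points. Call such an interval $\tau([t,t+\delta])$ \emph{regular}. By \eqref{eq:tau}, $T$ maps it injectively onto $\tau([B(t),B(t)+s\delta])$, which is again regular if it is still short.

Let $y\in N$, and let $C$ be a non-degenerate proper subcontinuum containing $\lambda(y)$. By \eqref{eq:small}, the intervals $C_k=\pi_k(C)$ are short for $k\geq k_0$. If $c\in C_l$ with $l>k_0$, then $C_{l-1}$ contains $b=\tau(0)$ and is regular, and so $C_k$ is regular for $k_0\leq k<l$. Whether or not this happens for infinitely many $l$, it follows that $T$ is injective on $C_k$ for all large $k$.

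The full orbit of $y$ misses $(g,1]$, so $y_k\in\Lambda\cap(-1,g]$ and $y_k\neq0$. Hence there are constants $\delta,\delta'\geq0$ such that, for large $k$, $\tau$ maps $[y_k-\delta's^{-k},y_k+\delta s^{-k}]$ injectively onto $C_k$. By injectivity, $H_k=[y_k-\delta's^{-k},y_k]$ lies in $[-1,g]$, so $B(H_{k+1})=H_k$. The arcs $\theta(H_k)$ therefore have a common length, which is zero because $|H_k|\to0$. So the threads running through the $H_k$ lie in the level set of $\hat\theta$ that starts at $y$. This forces $\delta'=0$.

Conversely, for every $\delta>0$ the intervals $\tau([y_k,y_k+\delta s^{-k}])$ are regular for large $k$, and they define an arc starting at $\lambda(y)$. These nested arcs are thus all the non-degenerate proper subcontinua containing $\lambda(y)$. So $\lambda(y)$ is an endpoint, and its arc-component is a ray starting there. No other point of the ray is an endpoint, so different $y\in N$ give different rays. The $\lambda$-image of the level set of $y$ is a point or an arc, and lies in the ray of $\lambda(y)$. By Theorem~\ref{thm:main} it is the entire accessible part of that ray.

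Finally, let $x$ be any endpoint. If an open interval around some $x_k$ missed the orbit of $b$, it would pull back homeomorphically along $x$, and $x$ would be interior to an arc. So each $x_k$ lies in the closure of the orbit of $b$, which is contained in $\tau(\Lambda)$. Since $T\circ\tau=\tau\circ B$ on $\Lambda$, compactness gives a thread $y$ in $\Lambda$ with $\lambda(y)=x$. Thus $x$ lies on one of the rays above and must be its starting point.
\end{proof}

\section{Bruin's embeddings $\Br(X')$}

\begin{theorem}\label{thm:Br}
If $s<2$, the set of accessible points of $\Br(X')$ is the dense line $\mathcal R$, and there is exactly one simple dense canal. If $s=2$, the set of accessible points is $\mathcal R\cup\{\bar0\}$, the prime end of $\bar0$ is of the second kind, and there is no simple dense canal. All other prime ends are of the first kind.
\end{theorem}

\begin{proof}
Here $v=s-1$ is fixed, so Proposition~\ref{prop:per}(a) applies with $n=1$. The other fixed point of $B$ is $-1/(s+1)$, and $\tau$ sends it to $r$. Hence $\lambda(\hat S\setminus\Delta)=\mathcal R$. If $s<2$, then $v\in\gamma^\circ$ and $F=\Delta$. If $s=2$, then $v=1$, $F=\emptyset$ and $\lambda(\Delta)=\{\bar0\}$. Now apply Theorem~\ref{thm:main}.
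\end{proof}

\section{Brucks--Diamond embeddings $\BD(X')$}

Let $\eps=1$. If $s=2$, then $v\equiv1$ is fixed. By Theorem~\ref{thm:main} and Proposition~\ref{prop:per}(b), the set of accessible points is the ray $\mathcal C$ and there is no simple dense canal. From now on let $s<2$. We only have to express the cases of Section~\ref{sec:arc} in terms of $\nu$.

\begin{lemma}\label{lem:height}
The rotation number $q$ is the height of $\nu$. If $q$ is rational, the cases $\zeta=1$, $\zeta=g$ and $\zeta\in\gamma^\circ$ correspond to $\nu=\lhe(q)$, $\nu=\rhe(q)$ and $\lhe(q)\prec\nu\prec\rhe(q)$ respectively.
\end{lemma}

\begin{proof}
We have $q>0$ since $\tilde B(t)\geq t+2-s$. As $s>\sqrt2$, we have $\tilde B^2(g)=3+s-s^2<g+2$. This gives $q\leq\frac12$ and shows that $v$ does not have period two, so $q<\frac12$.

Put $t_i=\tilde B^{i+1}(-1/s)$, so that $t_{-1}=-1/s$, $t_0=0$, $t_1=1$ and $t_2\equiv v$. Then $T^{i+1}(c)=\tau(t_i)$ up to and including the first visit to $\gamma^\circ$. For $t\notin\gamma$ we have $\tau(t)>c$ exactly when $t\in(t_{-1},t_1)$ modulo $2$. Also, $\tilde B^k(t)-t-2j$ has the sign of $kq-j$ whenever $kq\neq j$. Comparing $t_i$ with $t_{-1}+2j$ and $t_1+2j$ therefore gives
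$$c_{i+1}=d_i\quad\text{if }i\geq2,\quad t_2,\ldots,t_i\notin\gamma+2\Z,\quad (i\pm1)q\notin\Z.$$
Since also $c_1c_2=10=d_0d_1$, this settles the irrational case.

Let $q=m/n$ in lowest terms. Then $v$ has period $n$, and the first return to the plateau is $t_{n+1}=\zeta+2m$. So $\nu$ begins with $w_qc_n1$, and $T^{n+2}(c)=\tau(\zeta)$.

If $\zeta=1$, then $T^{n+2}(c)=a$, which forces $T^n(c)=c$. Since $w_q$ is odd, $\nu=(w_q1)^\infty=\lhe(q)$.

If $\zeta<1$, then $t_{n-1}<t_{-1}+2m$ by monotonicity, while $t_{n-1}>t_1+2(m-1)$ because $(n-2)q>m-1$. So $c_n=0$, whence $\nu\succ\lhe(q)$ and $\nu=10\hat w_q\iota$, where $\iota$ is an itinerary of $\tau(\zeta)$. The point $\tau(g)=1-a$ has the same image as $a$, so it has itinerary $1\hat w_q\iota$. If $\zeta=g$, then $\iota=1\hat w_q\iota$ and $\nu=\rhe(q)$. If $\zeta>g$, then $\tau(\zeta)<\tau(g)$ and $\iota\prec1\hat w_q\iota$. The word $1\hat w_q$ is even, so iterating gives $\iota\prec(1\hat w_q)^\infty$. Thus $\nu\prec\rhe(q)$.
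\end{proof}

\subsection{Irrational height case}

\begin{theorem}\label{thm:irr}
Let $\nu$ have irrational height. Then $\BD(X')$ has uncountably many endpoints, and all of them are accessible. The arc-components containing accessible points are exactly the rays starting at these endpoints. In the countably infinitely many rays whose tail is a shift of $\ovl\nu$, the accessible set is a compact arc containing the endpoint. In each of the other rays only the endpoint is accessible. The prime ends of the second kind form a Cantor set, and all others are of the first kind.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:height}, Theorem~\ref{thm:main} and Proposition~\ref{prop:irr}, only the tails remain to be identified. Let $y\in\Gamma_0$ and $k\geq3$. Then $\theta(y_k)=(1-k)q\neq\pm q$, while $\theta(-1/s)=-q$ and $\theta(1)=q$. So the symbol of $\tau(y_k)$ is $d_{1-k}=d_{k-1}=c_k$. Thus $\lambda(\Gamma_0)$ has the tail of $\ovl\nu$, and the arcs $\lambda(\Gamma_j)$ have its shifts.
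\end{proof}

\subsection{Rational height case}

\begin{theorem}\label{thm:rat}
Let $\nu$ have height $q=m/n$ in lowest terms. Then exactly $n$ arc-components of $\BD(X')$ contain accessible points, and they are dense.
\begin{itemize}
\item[(a)] If $\lhe(q)\prec\nu\prec\rhe(q)$, they are fully accessible lines, and there are exactly $n$ simple dense canals.
\item[(b)] If $\nu=\lhe(q)$, they are fully accessible rays starting at endpoints of $X'$.
\item[(c)] If $\nu=\rhe(q)$, they are lines, and the accessible part of each is a closed half-line.
\end{itemize}
Their tails are the shifts of the tail of $\ovl{\lhe(q)}$, or equally of $\ovl{\rhe(q)}$. In (b) and (c) there are no canals and exactly $n$ prime ends of the second kind. In each case all remaining prime ends are of the first kind.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:height}, Theorem~\ref{thm:main} and Proposition~\ref{prop:per}, again only the tails remain. The threads $z$ run through a cycle of $n$ points outside $\gamma^\circ$, each of which $B$ advances by $m$ places. Each of the intervals $[-1/s,0)$ and $[0,1)$ has the form $[t,\tilde B(t))$ with $t\notin\gamma$, and so contains $m$ of these points. Giving $c$ the symbol $1$, we see that exactly $2m$ consecutive points of the cycle have symbol $1$.

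So the two-sided itinerary of $\lambda(z)$ has a one at place $i$ exactly when $im$ lies in a fixed block of $2m$ consecutive residues modulo $n$. As $m$ is invertible modulo $n$, changing the block only shifts the sequence. In particular the sequence is a shift of its own reverse. The block $\{-m,\ldots,m-1\}$ gives the sequence with period $w_q1$, whose reverse has period $\hat w_q1$. These are the periods of $\lhe(q)$ and $\rhe(q)$.
\end{proof}

\end{document}
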